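\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dvp}{\mathsf{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nm}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Davenport Constants of Integer Cubes via Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Davenport constant of a finite subset of $\Z^d$ measures how long a zero-sum sequence over it can be without splitting into two shorter ones.
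Kuhlmann, Oertel, and Wengiel recently bounded this constant for the integer cube $[-R,R]^d\cap\Z^d$ and the sign cube $\{-1,1\}^d$.
Their lower bounds $R^dd^{d/2}2^{-o(d)}$ and $d^{d/2}2^{-d-o(d)}$ rest on a new variant of the Nguyen--Wood surjectivity theorem for random integer matrices.
We give a short deterministic proof of their full theorem.
The long sequences come from cyclic shifts of quadratic residue patterns with one entry changed, and their analysis reduces to the identity $g^2=\pm p$ for the quadratic Gauss sum.
In a separate section we show that the Davenport constant exceeds the largest circuit norm by at most a polynomial in $d$ and $\log R$.
Hence both lower bounds are sharp up to a factor $2^{o(d)}$.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

A nonempty sequence of integer vectors with sum zero is \emph{irreducible} if it cannot be split into two nonempty zero-sum subsequences. The \emph{Davenport constant} $\Dvp(\calX)$ of a finite set $\calX\subseteq\Z^d$ is the greatest length of such a sequence with terms in $\calX$, or zero if there is none. Repetitions are allowed. The constant arises in factorization theory \cite{Baeth2014}, in coin weighing \cite{Alon1996}, and as a bound on Hilbert and Graver basis elements in integer programming \cite{Onn2010}. This paper concerns the integer cube $\calQ_d(R)\coloneqq[-R,R]^d\cap\Z^d$ and the sign cube $\calS_d\coloneqq\{-1,1\}^d$ for large $d$.

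\paragraph{Integer cubes and earlier constructions.}
Plagne and Tringali \cite{Plagne2015} placed $\Dvp(\calQ_d(R))$ between $(2R-1)^d$ and $(2dR+1)^d$. Girard and Plagne \cite{Girard2025,Girard2026} have sharper results in dimensions two and three. Alon and V\~u \cite{Alon1997}, extending a construction of H\aa stad \cite{Hastad1994}, obtained superexponential lower bounds by altering an explicit Hadamard matrix. Their estimates lose an exponential factor when $d$ is not a power of two.

Kuhlmann, Oertel, and Wengiel \cite{KOW2026} removed this loss. The difficulty is to find a $d\times(d+1)$ matrix whose maximal minors are large but have a small common divisor. They perturb a Hadamard matrix at random and control its determinant by the matrix Bernstein inequality. To control the divisor, they extend the surjectivity theorem of Nguyen and Wood \cite{Nguyen2022} to shifted Bernoulli entries. That extension treats three ranges of primes, using Littlewood--Offord estimates, Fourier analysis, swapping, and coupling \cite[Appendix~A]{KOW2026}. We know of no other proof of their lower bounds in all large dimensions.

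\paragraph{Gauss sums and explicit constructions.}
We choose the perturbation so that no common divisor has to be estimated. Let $\zeta$ be a primitive $p$th root of unity and $g$ the quadratic Gauss sum. The coefficients of $Rg-\zeta$ lie in $[-R,R]$. Modulo this element, $\zeta^2$ is congruent to the integer $\pm R^2p$. Since $\zeta^2$ generates the ring $\Z[\zeta]$, the quotient is a cyclic group, of order roughly $(R\sqrt p)^{p-1}$. A generator of this group gives an irreducible sequence at least that long. A $2\times2$ version of the same idea handles the sign cube. For every prime $p\geq7$ and every integer $R\geq1$ we obtain
\begin{equation}
\label{eq:Explicit}
\Dvp(\calQ_p(R))\geq\bigl(R\sqrt p-1\bigr)^{p-1},
\qquad
\Dvp(\calS_{2p+1})\geq\Bigl(\frac{p-1}{2}-\sqrt p\Bigr)^{p-1}.
\end{equation}
The prime number theorem then covers all large dimensions.

The objects involved are classical. Before the perturbation, our matrices follow Paley's two constructions of Hadamard matrices \cite{Paley1933}. The norms of $Rg\pm\zeta$ are Aurifeuillian factors of a cyclotomic number; see \cite{Allombert2008}. Their use for zero-sum sequences appears to be new. It yields the lower bounds in the main theorem of \cite{KOW2026}, which we prove in full.

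\begin{theorem}[Davenport constants of cubes; Kuhlmann, Oertel, and Wengiel]
\label{thm:Cubes}
Fix $T>0$. As $d\to\infty$, uniformly for integers $1\leq R\leq d^T$,
\[
2^{-o(d)}R^dd^{d/2}\leq\Dvp(\calQ_d(R))\leq\Bigl((2R+1)^{\lfloor d/2\rfloor}+(2R+1)^{\lceil d/2\rceil}\Bigr)R^d(d+1)^{(d+1)/2}.
\]
Moreover,
\[
2^{-o(d)}\frac{d^{d/2}}{2^{d-1}}\leq\Dvp(\calS_d)\leq\Bigl(2^{\lfloor d/2\rfloor}+2^{\lceil d/2\rceil}\Bigr)\frac{(d+1)^{(d+1)/2}}{2^{d-1}}.
\]
\end{theorem}

The simplification lies in the lower bounds, which account for nearly all of the original proof. For the upper bounds we keep the bipartite encoding of \cite[Section~3.2]{KOW2026}. We include short proofs of the two lemmas quoted there, namely a circuit bound \cite{Alon1996} and a lemma of Paat, Weismantel, and Weltge \cite{Paat2020}. The results of \cite{KOW2026} on random sequences and lattice balls are not considered here.

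\paragraph{Sharpness of the lower bounds.}
The two sides of Theorem~\ref{thm:Cubes} differ exponentially. The loss occurs in passing from the largest circuit norm $\gamma(\calX)$, defined in Section~\ref{sec:Preliminaries}, to $\Dvp(\calX)$. Carath\'eodory's theorem gives $\Dvp(\calX)\leq|\calX|\gamma(\calX)$, and for cubes the bipartite encoding reduces the factor to about $\sqrt{|\calX|}$. Lee, Paat, Stallknecht, and Xu \cite{Lee2023} bound $|\calX|$ by a polynomial in $d$ and the largest maximal minor, but for cubes that minor is already superexponential. We show that a much smaller factor suffices.

\begin{theorem}[Polynomial transfer from circuits]
\label{thm:Transfer}
Let $d,R,s$ be positive integers with $2^s>(2sR+1)^{d+1}$. Then every $\calX\subseteq\calQ_d(R)$ satisfies
\[
\Dvp(\calX)\leq7s^5\gamma(\calX).
\]
\end{theorem}

One can take $s=O(d\log(2dR))$. In \cite{KOW2026}, the following conclusion is noted as a consequence of a conjectured proximity bound. Here it is unconditional.

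\begin{corollary}[Asymptotics for cubes]
\label{cor:Sharp}
Fix $T>0$. As $d\to\infty$, uniformly for integers $1\leq R\leq d^T$,
\[
\Dvp(\calQ_d(R))=R^dd^{d/2}2^{o(d)},\qquad\Dvp(\calS_d)=d^{d/2}2^{-d+o(d)}.
\]
\end{corollary}

Sections~\ref{sec:Preliminaries} and~\ref{sec:Cubes} contain the entire proof of Theorem~\ref{thm:Cubes}. Section~\ref{sec:Transfer} proves Theorem~\ref{thm:Transfer} and Corollary~\ref{cor:Sharp} and is not needed for that proof.

\section{Orders, Circuits, and Zero-Sum Sequences}
\label{sec:Preliminaries}

The three lemmas in this section are standard. We write $\one$ for an all-ones vector.

\paragraph{From orders to irreducible sequences.}
For $\calY\subseteq\Z^d$ and $b\in\Z^d$, let $\Z\calY$ be the subgroup generated by $\calY$, and let $\ord(b;\calY)$ be the order of $b$ in $\Z^d/\Z\calY$.

\begin{lemma}[Order bound]
\label{lem:Order}
Let $\calX=-\calX\subseteq\Z^d$ be finite. If $\calY\cup\{b\}\subseteq\calX$ and $N\coloneqq\ord(b;\calY)$ is finite, then $\Dvp(\calX)\geq N$.
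\end{lemma}

\begin{proof}
Write $-Nb$ as a sum of as few vectors from $\calY\cup-\calY$ as possible, and append $N$ copies of $b$. Suppose that this zero-sum sequence splits into two nonempty zero-sum parts. The number of appended copies in each part is a multiple of $N$, so one part has none. That part could be dropped from the sum, contrary to minimality.
\end{proof}

\begin{lemma}[From zeros and ones to signs]
\label{lem:Signs}
If $\calY\cup\{b\}\subseteq\{0,1\}^n$ and $\ord(b;\calY)$ is finite, then $\Dvp(\calS_{n+1})\geq\ord(b;\calY)$.
\end{lemma}

\begin{proof}
We may assume that $0\in\calY$. Put $\tilde y\coloneqq(1,\one-2y)\in\calS_{n+1}$. An integer relation $N\tilde b=\sum_{y\in\calY}n_y\tilde y$ holds exactly when $Nb=\sum n_yy$ and $N=\sum n_y$. The second equation can always be met by adjusting $n_0$, which does not affect the first. Thus $y\mapsto\tilde y$ preserves the order, and Lemma~\ref{lem:Order} applies.
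\end{proof}

\paragraph{Circuits and determinants.}
A \emph{circuit} of an integer matrix $A$ is a nonzero kernel vector with minimal support and coprime integer entries. The nonnegative circuits span the extreme rays of the cone $\{v\geq0:Av=0\}$, so they generate this cone. Let $\gamma(\calX)$ be the largest $\ell_1$-norm of a nonnegative circuit of a matrix with columns in $\calX$, or zero if there is none.

\begin{lemma}[{Circuit bound, cf.\ \cite[Section~5]{Alon1996}}]
\label{lem:Circuits}
For all positive integers $d$ and $R$,
\[
\gamma(\calQ_d(R))\leq R^d(d+1)^{(d+1)/2},\qquad\gamma(\calS_d)\leq\frac{(d+1)^{(d+1)/2}}{2^{d-1}}.
\]
\end{lemma}

\begin{proof}
Let $c\geq0$ be a circuit. Add vectors of the cube to the columns in its support to form a $d\times(d+1)$ matrix of rank $d$, and pad $c$ with zeros. The signed maximal minors form a kernel vector $\lambda c$, where $|\lambda|\geq1$ is their gcd. Appending a row of ones gives a square matrix of determinant $\pm\lambda\|c\|_1$. By Hadamard's inequality, $|\lambda|\,\|c\|_1\leq R^d(d+1)^{(d+1)/2}$. For the sign cube, take $R=1$. Subtracting the first row of a minor from its other rows shows that $2^{d-1}$ divides $\lambda$.
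\end{proof}

\section{Davenport Constants of Integer and Sign Cubes}
\label{sec:Cubes}

\subsection{Lower Bounds}
\label{sec:Lower}

Fix a prime $p\geq7$, and put $\zeta\coloneqq e^{2\pi i/p}$ and $\calO\coloneqq\Z[\zeta]$. Let $\eta$ be the sum of $\zeta^j$ over the nonzero squares $j$ modulo $p$, and let $\eta'$ be the sum over the nonsquares. The quadratic Gauss sum is $g\coloneqq\eta-\eta'$. We have
\begin{equation}
\label{eq:Gauss}
\eta=\frac{g-1}{2},\qquad\eta'=\frac{-g-1}{2},\qquad g^2=p^*\coloneqq(-1)^{(p-1)/2}p.
\end{equation}
The first two identities follow from $1+\eta+\eta'=0$, and the third is \cite[Proposition~6.3.2]{Ireland1990}. In particular, every conjugate of $g$ has absolute value $\sqrt p$.

The evaluation map
\begin{equation}
\label{eq:Evaluation}
\Z^p\to\calO,\qquad(x_0,\ldots,x_{p-1})\mapsto\sum_jx_j\zeta^j,
\end{equation}
is onto, has kernel $\Z\one$, and turns the cyclic shift into multiplication by $\zeta$. For nonzero $\alpha\in\calO$, the size of $\calO/\alpha\calO$ is the absolute determinant of multiplication by $\alpha$. This equals $\Nm(\alpha)\coloneqq\prod_\sigma|\sigma(\alpha)|$, where $\sigma$ runs over the $p-1$ automorphisms $\zeta\mapsto\zeta^t$.

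\begin{lemma}[Cyclic quotients]
\label{lem:Cyclic}
Let $0\neq\alpha\in\calO$. If $\zeta^2$ is congruent modulo $\alpha$ to an element of $\Z$, then $1$ has additive order $\Nm(\alpha)$ in $\calO/\alpha\calO$.
\end{lemma}

\begin{proof}
Since $p$ is odd, every power of $\zeta$ is a power of $\zeta^2$. Hence $\Z\to\calO/\alpha\calO$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cubes} (Lower Bounds)]
We prove the two inequalities in \eqref{eq:Explicit} and then pass to general $d$.

\emph{The integer cube.}
Put $\alpha\coloneqq Rg-\zeta$. Because $1$ is a square, the coefficient of $\zeta$ in $\alpha$ is $R-1$. The other coefficients are $0$ and $\pm R$. Let $\calY\subseteq\calQ_p(R)$ consist of $\one$ and the cyclic shifts of this coefficient vector. Then \eqref{eq:Evaluation} induces an isomorphism $\Z^p/\Z\calY\cong\calO/\alpha\calO$ that sends $b\coloneqq(1,0,\ldots,0)$ to $1$.

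Every conjugate of $\alpha$ has absolute value at least $R\sqrt p-1>0$. Squaring $\zeta\equiv Rg$ gives $\zeta^2\equiv R^2p^*\pmod\alpha$. By Lemmas~\ref{lem:Order} and~\ref{lem:Cyclic},
\[
\Dvp(\calQ_p(R))\geq\ord(b;\calY)=\Nm(\alpha)\geq(R\sqrt p-1)^{p-1}.
\]

\emph{The sign cube.}
Put $\beta\coloneqq\eta-\zeta$ and
\[
M\coloneqq\begin{pmatrix}1+\beta&\eta\\ \beta&\eta'\end{pmatrix},\qquad\alpha\coloneqq\det M.
\]
Each entry of $M$ is a sum of distinct powers of $\zeta$. Each column therefore has a coefficient vector in $\{0,1\}^p\times\{0,1\}^p$. Let $\calY\subseteq\{0,1\}^{2p}$ consist of $(\one,0)$, $(0,\one)$, and the cyclic shifts of these two vectors, with both halves shifted together. Applying \eqref{eq:Evaluation} to each half identifies $\Z^{2p}/\Z\calY$ with $\calO^2/M\calO^2$.

The first column of $M$ and the vector $(1,1)$ have determinant $1$, so they form a basis of $\calO^2$. The linear form $(x,y)\mapsto(1+\beta)y-\beta x$ sends them to $0$ and $1$, and it sends the second column to $\alpha$. Thus
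\[
\Z^{2p}/\Z\calY\cong\calO/\alpha\calO,
\]
and the vector $b\in\{0,1\}^{2p}$ whose halves both equal $(1,0,\ldots,0)$ corresponds to $1$.

By \eqref{eq:Gauss},
\[
\alpha=\eta'-g\beta=g\zeta-(g\eta-\eta')=g\zeta-h,\qquad h\coloneqq\frac{p^*+1}{2}\in\Z.
\]
Every conjugate of $\alpha$ has absolute value at least $(p-1)/2-\sqrt p>0$. Squaring $g\zeta\equiv h$ gives $p^*\zeta^2\equiv h^2\pmod\alpha$. Moreover, $g(2\zeta-g)=1+2\alpha$, so $p^*=g^2$ is a unit of the finite ring $\calO/\alpha\calO$. Its inverse is one of its powers. Hence $\zeta^2$ is congruent to an element of $\Z$, and Lemmas~\ref{lem:Signs} and~\ref{lem:Cyclic} give
\[
\Dvp(\calS_{2p+1})\geq\ord(b;\calY)=\Nm(\alpha)\geq\Bigl(\frac{p-1}{2}-\sqrt p\Bigr)^{p-1}.
\]

\emph{Arbitrary dimensions.}
Both Davenport constants are nondecreasing in $d$, since repeating a coordinate preserves all linear relations. The prime number theorem with its classical error term gives $\sum_{p\leq x}\log p=x+O(x/\log^3x)$ \cite[Theorem~6.9]{Montgomery2007}. So for large $x$ there is a prime in $[x-x/\log^2x,\,x]$.

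For the integer cube, choose such a prime with $x=d$. Then $R\sqrt p-1=(1-o(1))R\sqrt d$ uniformly for $R\geq1$, and
\[
\Dvp(\calQ_d(R))\geq2^{-o(d)}(R\sqrt d)^{\,d-O(d/\log^2d)}=2^{-o(d)}R^dd^{d/2}.
\]
The last step is uniform because $\log(R\sqrt d)\leq(T+1)\log d$. For the sign cube, take $x=(d-1)/2$. Then $(p-1)/2-\sqrt p=(1-o(1))d/4$, and
\[
\Dvp(\calS_d)\geq2^{-o(d)}(d/4)^{d/2-O(d/\log^2d)}=2^{-o(d)}\frac{d^{d/2}}{2^{d-1}}.\qedhere
\]
\end{proof}

\subsection{Upper Bounds}
\label{sec:Upper}

Olson's theorem \cite{Olson1969} states that, for $q$ prime, any list of more than $k(q-1)$ vectors $w_i\in\mathbb{F}_q^k$ has a nonempty zero-sum sublist. (This case follows from Chevalley's theorem applied to the $k$ equations $\sum_it_i^{q-1}w_i=0$.) The next lemma and its proof are a variant of \cite[Lemma~1]{Paat2020}.

\begin{lemma}[Making linear forms integral]
\label{lem:Integral}
Let $A\in\Z^{d\times L}$ have its columns in $\calX$, let $W\in\Z^{k\times L}$, and let $v\geq0$ be a real vector with $Av=0$. Then there is a real vector $u$ with
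\[
0\leq u\leq v,\qquad Au=0,\qquad Wu\in\Z^k,\qquad\|v-u\|_1\leq k\gamma(\calX).
\]
\end{lemma}

\begin{proof}
Write $v=\sum_{j=1}^n\lambda_jc_j$ with $\lambda_j\geq0$ and nonnegative circuits $c_j$. For a prime $q$, list $\lfloor q\lambda_j\rfloor$ copies of each $c_j$. Take a maximal sublist, possibly empty, whose sum $z$ satisfies $Wz\equiv0\pmod q$. By Olson's theorem, it omits at most $k(q-1)$ terms. So $u=z/q$ meets the first three conditions and $\|v-u\|_1\leq(k+n/q)\gamma(\calX)$. These three conditions define a compact set, and we let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cubes} (Upper Bounds)]
Let $\calX$ be either cube. Following \cite{KOW2026}, write $\calX=\calX_1\times\calX_2$ with factors of dimensions $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, and put $K\coloneqq|\calX_1|+|\calX_2|$. By Lemma~\ref{lem:Circuits}, it suffices to split every zero-sum sequence of length $L>K\gamma(\calX)$.

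Let $A$ have the $L$ terms as its columns. View each term as an edge of a bipartite multigraph on $\calX_1\sqcup\calX_2$, with incidence matrix $W\in\{0,1\}^{K\times L}$. For $y\in\R^L$, the two blocks of $Ay$ are $\sum_{x\in\calX_i}(Wy)_x\,x$ for $i=1,2$, and $\one^\top y=\sum_{x\in\calX_1}(Wy)_x$. Thus $Wy$ determines $Ay$ and $\one^\top y$.

Choose $\theta<1$ with $\theta L>K\gamma(\calX)$. Lemma~\ref{lem:Integral}, applied to $v=\theta\one$, gives $u\in[0,1]^L$ with $Au=0$, $Wu\in\Z^K$, and $0<\one^\top u<L$. Let $y$ be a vertex of the polytope $\{y\in[0,1]^L:Wy=Wu\}$. Since $Wy$ is integral, no node of the graph meets exactly one fractional edge. If there were fractional edges, they would therefore contain an even cycle. We could then move $y$ in both directions along the alternating sign vector of that cycle, which is impossible at a vertex. So $y\in\{0,1\}^L$, with $Ay=0$ and $0<\one^\top y<L$. It selects a nonempty proper zero-sum subsequence.
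\end{proof}

This completes the proof of Theorem~\ref{thm:Cubes}.

\section{A Polynomial Transfer from Circuits}
\label{sec:Transfer}

To prove Theorem~\ref{thm:Transfer}, we replace the incidence matrix by a matrix with fewer than $s$ rows that depends on the sequence. Rounding now leaves a small error, which we correct with short relations set aside in advance. The argument combines Lemma~\ref{lem:Integral} with three familiar devices: the pigeonhole principle for subset sums as in \cite{Eisenbrand2006}, rounding at a vertex as in \cite{Beck1981}, and absorption in the spirit of \cite{Rodl2006}.

Fix an irreducible sequence $a_1,\ldots,a_L$ over $\calX$, and abbreviate $\gamma\coloneqq\gamma(\calX)$. Let $A$ and $\hat A$ have the columns $a_i$ and $\hat a_i\coloneqq(1,a_i)$, respectively. Put $\calP\coloneqq\{v\in[0,1]^L:Av=0\}$. A \emph{short relation} is a nonzero vector in $\{0,\pm1\}^L\cap\ker\hat A$ with at most $s$ nonzero entries. Any $s$ distinct indices support a short relation, because their $2^s$ subset sums take at most $(2sR+1)^{d+1}$ values. Note that $s\geq2$.

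A \emph{representation} of an index $b$ in an index set $S$ is a vector $w\in\{0,\pm1\}^L$ with
\[
\hat Aw=\hat a_b,\qquad\supp(w)\subseteq S,\qquad|\supp(w)|<s.
\]
Every $b\in S$ has the representation $e_b$ in $S$.

\begin{lemma}[Descent step]
\label{lem:Descent}
Let $v\in\calP$ satisfy $\|v\|_1>7s^4\gamma$. Then there are $b\in\supp(v)$ and $v'\in\calP$ such that
\[
\supp(v')\subseteq\supp(v),\qquad\|v'\|_1\geq\|v\|_1-7s^4\gamma,
\]
and $b$ has no representation in $\supp(v')$.
\end{lemma}

\begin{proof}
Put $S\coloneqq\supp(v)$. All vectors of $\R^L$ in this proof are supported in $S$.

\emph{The encoding.}
Let $B\subseteq S$ be maximal among the sets that support no short relation. Then $|B|<s$, and maximality gives every $i\in S$ a representation in $B$. Take these representations as the columns of $W\in\{0,\pm1\}^{B\times L}$, with zero columns outside $S$. For every $y$ supported in $S$,
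\begin{equation}
\label{eq:Factor}
\hat Ay=\sum_{b\in B}(Wy)_b\,\hat a_b.
\end{equation}
Apply Lemma~\ref{lem:Integral} to $v/2$ to obtain $u_0$, and let $u$ be a vertex of $\{y\in[0,1]^S:Wy=2Wu_0\}$. This polytope contains $2u_0$, and $\hat Au=2\hat Au_0$ by \eqref{eq:Factor}. Hence
\begin{equation}
\label{eq:Even}
u\in\calP,\qquad Wu/2\in\Z^B,\qquad\|u\|_1\geq\|v\|_1-2s\gamma>0.
\end{equation}
As a vertex, $u$ has fewer than $s$ fractional entries.

Put $U\coloneqq\{i:u_i=1\}$ and $m\coloneqq3s^2$. We try to choose, one at a time, $2m$ representations in $U$ of each $b\in B$, all with pairwise disjoint supports.

\emph{The choice cannot be completed.}
Suppose that it can. Write each chosen representation as $w=w^+-w^-$, where $w^+$ and $w^-$ are its positive and negative parts. Let $I\subseteq S$ be the set of unused indices, and consider
\[
y(t)\coloneqq\sum_w(w^-+t_ww)+\sum_{i\in I}t_ie_i,\qquad t_w,t_i\in[0,1].
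\]
If $t$ is integral, then $y(t)\in\{0,1\}^L$. The $2|B|$ equations
\[
Wy(t)=Wu/2,\qquad\sum_{w\text{ chosen for }b}t_w=m\quad(b\in B)
\]
are solved by $t_w=1/2$ and $t_i=u_i/2$, for which $y(t)=u/2$. A vertex of their solution polytope has fewer than $2s$ fractional parameters. Round these down, and let $y\in\{0,1\}^L$ be the resulting point.

Each rounding changes each entry of $Wy(t)$ by at most $s$. By \eqref{eq:Even}, the error $z\coloneqq Wu/2-Wy$ is therefore an integer vector with $\|z\|_\infty\leq2s^2$. Among the $2m$ parameters belonging to a given $b$, at least $m-2s\geq2s^2$ now equal $1$ and at least $m$ equal $0$. Switch $|z_b|$ of them, from $0$ to $1$ if $z_b>0$ and from $1$ to $0$ otherwise. This adds $z_b\hat a_b$ to $\hat Ay$. Doing so for every $b\in B$ and using \eqref{eq:Factor}, we reach $y'\in\{0,1\}^L$ with $\hat Ay'=\hat Au/2$. Then $Ay'=0$ and $0<\|y'\|_1=\|u\|_1/2<L$, contradicting irreducibility.

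\emph{Deleting the obstruction.}
The choice thus gets stuck at some $b\in B$. Let $E$ consist of the indices used so far and those at which $u$ is fractional. Then $b$ has no representation in $\supp(u)\setminus E$, and $|E|\leq2ms^2+s=6s^4+s$. Write $u=\sum_j\lambda_jc_j$ with $\lambda_j\geq0$ and nonnegative circuits $c_j$ of $A$. Obtain $v'\in\calP$ by dropping the circuits whose support meets $E$. Since circuits are integral, the dropped coefficients sum to at most $\sum_{i\in E}u_i\leq|E|$. Therefore $\supp(v')\subseteq\supp(u)\setminus E$ and
\[
\|v'\|_1\geq\|u\|_1-|E|\gamma\geq\|v\|_1-(6s^4+3s)\gamma\geq\|v\|_1-7s^4\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Transfer}]
Suppose that $L>7s^5\gamma$. Starting from $v=\one$, we can apply Lemma~\ref{lem:Descent} $s$ times. This gives supports $S_1\supseteq\cdots\supseteq S_{s+1}$ and indices $b_r\in S_r$ such that $b_r$ has no representation in $S_{r+1}$. In particular, $b_1,\ldots,b_s$ are distinct, so they support a short relation. Let $r$ be least such that $b_r$ occurs in it. Solving the relation for $\hat a_{b_r}$ gives a representation of $b_r$ in $S_{r+1}$, a contradiction.
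\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Sharp}]
The lower bounds are those of Theorem~\ref{thm:Cubes}. For the upper bounds, apply Theorem~\ref{thm:Transfer} with $s=O_T(d\log d)$, then use Lemma~\ref{lem:Circuits} and $(d+1)^{(d+1)/2}\leq\sqrt{e(d+1)}\,d^{d/2}$.
\end{proof}

\end{document}
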